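# The $x$-dependence of Baryon Parton Distributions at Finite $N_c$: Exact Moments in the Chiral Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quark and antiquark distributions in the baryon of one-flavor two-dimensional QCD as the quark mass tends to zero, for any finite number of colors and with no truncation of Fock space. All their moments are fixed by the conserved charges of the sine-Gordon theory that governs this limit. Each odd moment of the valence distribution is an explicit ratio of Gamma functions times a rational function of $N_c$, found by finite linear algebra. We give the third, fourth and fifth moments in closed form. For three colors they lie 7%, 14% and 20% below those of the distribution $6(1-x)$, which is therefore not the chiral limit. The baryon retains antiquarks for every $N_c\ge2$.

---

Krishnaswami and Rajeev [1] proposed taking the low-$Q^2$ input for the structure function $xF_3$ from two-dimensional QCD. Using a variational ansatz for massless valence quarks in a mean field, they obtained $V(x)\propto(1-x)^{N_c/f-2}$, where $f$ is the momentum fraction of the quarks. In the two-dimensional theory itself $f=1$. With $N=N_c$ their distribution is then

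$$V_0(x)=N(N-1)(1-x)^{N-2}.\tag{1}$$

It belongs to an exact massless state found by Hornbostel, Brodsky and Pauli [2]. Recent studies solve the three-quark truncation [3], which returns (1) at quark mass $m=0$, or compute quasi-distributions numerically at $m/g=0.5$, where $g$ is the gauge coupling [4].

At $m=0$, however, there are infinitely many massless states of baryon number one. The mass term selects among them, and the state it selects is the quantum sine-Gordon soliton [5]. The resulting mass ratios have long been known. For the parton distributions in this limit at finite $N$, we know of no exact result beyond the number and momentum sum rules.

Here we obtain all the moments

$$M_n=\lim_{m/g\to0}\int_0^1x^{n-1}\left[q(x)+(-1)^n\bar q(x)\right]dx .$$

Those with odd $n$ are moments of $V=q-\bar q$, and the sum rules read $M_1=N$, $M_2=1$. Define

$$\xi=\frac1{2N-1},\qquad G(s)=\frac{\Gamma(1+\frac{s\xi}2)\,\Gamma(\frac{1+s}2)}{\sqrt\pi\,\Gamma(1+\frac{s(1+\xi)}2)},\qquad \lambda_k=N^{(1-k)/2}\,\frac{G(k)}{G(1)^k},\tag{2}$$

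and let a dot denote $d/dN$. We will show that

$$M_n=R_n(N)\,\lambda_n\qquad(n\text{ odd}),\tag{3}$$

$$M_n=\sum_{\substack{j+k=n\\ j,k\ \rm odd}}\left[a_{jk}(N)\,\lambda_j\lambda_k+b_{jk}(N)\,(j\lambda_j\dot\lambda_k-k\lambda_k\dot\lambda_j)\right]\qquad(n\text{ even}).\tag{4}$$

The coefficients are rational functions of $N$, obtained for each $n$ from one finite linear system. At a pole of the coefficients, (4) is understood as a limit. The first cases are

$$\begin{aligned}
M_3&=\lambda_3,\\
M_4&=\frac{\lambda_3}{N}-\frac{(N-1)(5N-1)}{4N^2-1}\,\dot\lambda_3,\\
M_5&=\frac{3\,(17N^2-8N+3)}{4N(2N+1)^2}\,\lambda_5 .
\end{aligned}\tag{5}$$

Several ingredients come from earlier work. The Gamma functions in (2) are familiar from the normalization of the sine-Gordon charges [6], and we obtain them by Al. Zamolodchikov's method [7]. Factorization of antisymmetrized products of currents is due to A. Zamolodchikov and to Smirnov and Zamolodchikov [8]. Generalized currents and their minors have been used for spin-chain correlations in [9]. The counting of local fields modulo commuting flows, and the associated complex of differential forms, appear in [10]. The closest construction in sine-Gordon theory is the fermionic basis of Jimbo, Miwa and Smirnov [11]. We do not assume its completeness, and derive below the spanning statement that we need.

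Let $\sigma$ be the coordinate on a null line, put $z=i\sigma$, and let $\partial$ or a prime denote $d/dz$. Normalize the quark fields by $\psi_i^\dagger(z)\psi_j(0)\sim\delta_{ij}/z$. The singlet current $J=N^{-1/2}\sum_i:\!\psi_i^\dagger\psi_i\!:$ then obeys $J(z)J(0)\sim z^{-2}$. Let $\mathcal F$ be the space of normal-ordered polynomials in $J,J',J'',\dots$. It is graded by spin, with $J$ and $\partial$ each having spin one. We write $O\simeq O'$ if two fields differ by a total derivative. For a unit-normalized one-particle state of null momentum $p$, let $\ell(O)$ be the expectation value of $\int O\,d\sigma/2\pi$.

We take the following standard properties as given. The derivation is exact on this basis; we do not attempt a constructive definition of the field theories.

**(a)** As $m/g\to0$, the light hadrons lie in the vacuum of the color currents, where the Coulomb energy vanishes. The current $J$ becomes that of sine-Gordon theory with $\beta^2=4\pi/N$, and the baryon becomes the soliton [5]. The scattering is given by [12]. The mesons are soliton-antisoliton bound states with rapidity shifts $\pm i\vartheta$, where $\vartheta=\frac\pi2(1-r\xi)$ and $r$ is an integer with $1\le r<1/\xi$.

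**(b)** For generic $N$ and each odd $k$ there is a conserved charge $I_k=\int h_k\,d\sigma/2\pi$ [6,13]. Its density $h_k\in\mathcal F$ has spin $k+1$ and equals $J^{k+1}/(k+1)$ plus derivative terms with coefficients rational in $N$. These charges commute with each other and with $I_0$, whose density is $h_0=J$. The charge $I_1$ is the null momentum. They deform the classical modified KdV Hamiltonians of $J/\sqrt N$, so a suitable multiple of $h_k$ tends to $J\partial^{k-1}J$, up to total derivatives, as $N\to\infty$.

**(c)** Sine-Gordon theory is defined for real $N\ge1$. One-particle matrix elements of fields in $\mathcal F$ are smooth in $N$ and regular at zero momentum transfer. A homogeneous dilute gas of solitons and mesons is invariant under all the $I_k$ and obeys cluster decomposition along the null line. If species $a$ has number density $\rho_a(p)\,dp/2\pi$, fields of positive spin have the low-density expansion [14]

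$$\langle O\rangle=\sum_a\int\rho_a(p)\,\ell_{a,p}(O)\,dp+O(\rho^2).\tag{6}$$

We first express the moments through $J$. For each color, bosonization gives

$$\psi_i^\dagger(z/2)\,\psi_i(-z/2)=\frac1z:\!\exp\int_{-z/2}^{z/2}J_i\!:\,,$$

where $J_i$ is $J/\sqrt N$ plus a combination of color currents. By (a), the normal-ordered color factor has expectation value one. The mode expansion of the left side, summed over colors and with its vacuum part removed, gives $\int_0^1(q\,e^{xz}-\bar q\,e^{-xz})\,dx$ at $p=1$. Hence

$$\sum_{n\ge1}\frac{M_nz^n}{(n-1)!}=N\,\ell\left(:\!\exp\Big[\frac1{\sqrt N}\Big(zJ+\frac{z^3}{24}J''+\cdots\Big)\Big]\!:-1\right).\tag{7}$$

Since $\ell$ vanishes on total derivatives,

$$M_3=\frac{\ell(J^3)}{3\sqrt N},\qquad M_4=\frac14\,\ell\Big(\frac{J^4}N-J'^2\Big),\qquad M_5=\frac1{\sqrt N}\,\ell\Big(\frac{J^5}{5N}-JJ'^2\Big).\tag{8}$$

By Lorentz covariance, $I_k$ has an eigenvalue of the form $\lambda_kp^k$ on the baryon. To see that $\lambda_k$ is given by (2), fill the baryon levels up to a null momentum $\Lambda$ far above the mass. The cosine interaction is then negligible, and the state is the vacuum with $J$ shifted by a constant $J_0$. With $p=\Lambda e^\theta$, the rapidity density $\varrho/2\pi$ obeys the Bethe equation [7]

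$$\int_{-\infty}^0K(\theta-\theta')\varrho(\theta')\,d\theta'=\Lambda e^\theta\qquad(\theta<0).$$

For imaginary $s$ its kernel has the transform

$$\int K(\theta)e^{s\theta}d\theta=\frac{\sin\frac{\pi s(1+\xi)}2}{2\cos\frac{\pi s}2\,\sin\frac{\pi s\xi}2}=N\,G(s)G(-s).$$

Put $w(s)=e^{bs}/[\sqrt N\,G(s)]$, with $b$ fixed by Stirling's formula so that $w\to1$ at infinity in the right half-plane. The Wiener–Hopf solution is

$$\int_{-\infty}^0\varrho\,e^{s\theta}d\theta=\frac{\Lambda\,w(1)w(s)}{1+s}.$$

Indeed, the two sides of the Bethe equation then differ by a function with transform $\Lambda[w(1)/w(-s)-1]/(1+s)$. This is analytic and decaying for $\operatorname{Re}s<0$, so the difference is supported at $\theta>0$. Equating the two expressions for the density of $I_k$ gives

$$J_0^{k+1}=\lambda_k\,\Lambda^{k+1}w(1)w(k).$$

Since $\lambda_1=1$, we have $J_0=\Lambda w(1)$ and $\lambda_k=w(1)^k/w(k)$. This is (2), including the correct charge $\lambda_0=\sqrt N$. For the $r$th meson, $I_0$ vanishes, and adding the charges of its constituents gives

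$$\lambda_k^{(r)}=\lambda_k\,\frac{2\cos k\vartheta}{(2\cos\vartheta)^k}\qquad(k\text{ odd}).\tag{9}$$

The fields in (8) are not conserved densities, so we need more fields with known matrix elements. For odd $k$, let $\partial_kO$ be the residue of $h_k(z)O(0)$, which is the action of $I_k$ by commutator. The $\partial_k$ are commuting derivations of operator products, $\partial_1=\partial$, and $\ell(\partial_kO)=0$. Define fields of spin $j+k$ by

$$\partial\,\Omega_{jk}=\partial_kh_j,\qquad \partial\chi_{jk}=\partial_j\dot h_k-\partial_k\dot h_j .\tag{10}$$

All indices are odd, except that $j=0$ is allowed in $\Omega_{jk}$. The first right side is a total derivative because $[I_j,I_k]=0$. The second is a total derivative by the $N$-derivative of that identity, since the operator product of $J$ does not depend on $N$.

Write $y_k=\lambda_kp^k$ for the eigenvalues on the particle considered. The operator $X=I_k-\lambda_kI_1^k$ annihilates its wave packets. Differentiating $\langle X\rangle=0$ therefore gives the Hellmann–Feynman relation $\ell(\dot h_k)=\dot y_k$. For the baryon the charge $\sqrt N$ also varies. We restore it before comparing states by shifting $J$ by an amount of order $\delta N/L$ over a length $L$. This changes $\langle X\rangle$ by $O(\delta N/L)$, which disappears as $L\to\infty$.

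Now take (10) between momenta $p$ and $p'$, divide by $p'-p$, and let $p'\to p$. This gives

$$\ell(\Omega_{jk})=\frac{k\,y_jy_k}{p},\qquad \ell(\chi_{jk})=\frac{j\,y_j\dot y_k-k\,y_k\dot y_j}{p}.\tag{11}$$

Further relations come from products. Introduce anticommuting symbols $dt_k$ and set

$$d=\sum_k dt_k\,\partial_k,\qquad\omega_j=\sum_k\Omega_{jk}\,dt_k,\qquad\chi=\sum_{j<k}\chi_{jk}\,dt_j\wedge dt_k .$$

Equation (10) says that $\partial\omega_j$ and $\partial\chi$ are $d$-exact. Since $\partial$ is injective at positive spin, $d\omega_j=d\chi=0$.

For closed forms $\alpha,\gamma$, define $\alpha\wedge\gamma$ as the $z^0$ coefficient in the operator product $\alpha(z)\wedge\gamma(0)$. It is again closed. If $\iota$ denotes contraction with $\partial/\partial t_1$, then $\partial\alpha=d\iota\alpha$, so

$$\partial_z\left[\alpha(z)\wedge\gamma(0)\right]=d\left[(\iota\alpha)(z)\wedge\gamma(0)\right].$$

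The right side has zero mean in any gas. Thus $\langle\alpha(z)\wedge\gamma(0)\rangle$ is independent of $z$, and comparing small and large $z$ gives

$$\langle\alpha\wedge\gamma\rangle=\langle\alpha\rangle\wedge\langle\gamma\rangle.\tag{12}$$

Longer products are defined by iteration. Each factor has a mean of order $\rho$. By (6), *$\ell$ vanishes on every component of a product of two or more of the forms $\omega_j,\chi$.*

These relations already give (5). Put $\kappa=4N-6+1/N$ and $T=\frac12J^2+\frac12\sqrt{\kappa+2}\,J'$, a Virasoro field with $c=-5-3\kappa$. In our conventions the known densities [6,13] are

$$h_3\simeq(TT),\qquad h_5\simeq\tfrac43\left[(T(TT))-\tfrac{c+2}{12}(T'T')\right],$$

where parentheses denote the $z^0$ term of the operator product. Wick's theorem gives the representatives

$$h_3=\tfrac14\left(J^4+\kappa J'^2\right),\qquad h_5=\tfrac16\left(J^6+5(\kappa-2)J^2J'^2+\text{const}\cdot J''^2\right).$$

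The constant will not be needed. From (10), $\Omega_{0k}$ is the variational derivative of $h_k$, and

$$\Omega_{03}=J^3-\tfrac\kappa2J'',\qquad \Omega_{05}\simeq J^5+\tfrac53(\kappa-2)JJ'^2,\qquad \Omega_{13}=3h_3+\tfrac{1-\kappa}4(J^2)''.$$

Set $p=1$. By (11), $\ell(J^3)=3\sqrt N\lambda_3$, which gives $M_3$. Next, $\ell(h_3)=\lambda_3$ and $\ell(J'^2)=4\dot\lambda_3/\dot\kappa$, so

$$M_4=\frac{\lambda_3}N-\Big(1+\frac\kappa N\Big)\frac{\dot\lambda_3}{\dot\kappa},$$

which is the second formula in (5).

For $M_5$ we use the component $(\omega_0\wedge\omega_1)_{13}=(J\,\Omega_{13})-(\Omega_{03}\,h_1)$. Its two terms are

$$(J\,\Omega_{13})\simeq\tfrac34J^5+\left(\tfrac54\kappa-\tfrac12\right)JJ'^2,\qquad(\Omega_{03}\,h_1)\simeq\tfrac12J^5+\left(\tfrac12\kappa-3\right)JJ'^2 .$$

The $-3$ comes from the single contraction $3J^2(z)J(0)/z^2$. Since $\ell$ vanishes on their difference,

$$\ell(J^5)=-(3\kappa+10)\,\ell(JJ'^2).\tag{13}$$

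Combining this with $\ell(\Omega_{05})=5\sqrt N\lambda_5$, we find

$$\ell(JJ'^2)=-\frac{15\sqrt N\,\lambda_5}{4(\kappa+10)},\qquad\kappa+10=\frac{(2N+1)^2}N.\tag{14}$$

Substitution in (8) completes (5).

To reach all moments we must show that these relations suffice at every spin. Let $\bar{\mathcal F}_n$ be the spin-$n$ part of $\mathcal F/\sum_k\partial_k\mathcal F$. We claim that *for generic $N$, the components of $\omega_j$, $\chi$ and their products span $\bar{\mathcal F}_n$.* We will bound its dimension from above, and then find that many independent components.

For the upper bound, take $N\to\infty$. By (b), the rescaled $\partial_k$ becomes the derivation $J\mapsto\partial^kJ$. Identify fields of degree $\nu$ in $J$ with symmetric polynomials in $\nu$ variables. Then $\partial_k$ is multiplication by the $k$th power sum. By Newton's identities, the odd power sums generate the same ideal as the odd elementary symmetric polynomials. The quotient is thus freely generated by the even elementary ones. With $[i]=\prod_{l=1}^i(1-t^{2l})$, its dimensions $D_n$ satisfy

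$$\sum_nD_nt^n=\sum_{\nu\ge0}\frac{t^\nu}{[\,\lfloor\nu/2\rfloor\,]}=\frac{1+t}{[\infty]}.\tag{15}$$

The generic rank of a matrix rational in $N$ is at least its limiting rank. Hence $\dim\bar{\mathcal F}_n\le D_n$ for all but finitely many $N$.

For the lower bound we evaluate the components in dilute gases. Keep only indices up to $n$, and take $1/\xi>4n+2$, so that there are at least $4n+2$ mesons. For odd $j,k$ put

$$u_k=\frac{\ell(\Omega_{0k})}k,\qquad S_{jk}=\frac{\ell(\Omega_{jk})}k,\qquad A_{jk}=\frac{\ell(\chi_{jk})}{jk}.$$

By (11), $S$ is symmetric and $A$ is antisymmetric.

No other linear relation among these entries holds for all particles. To see this, use homogeneity in $p$ to split a relation into parts of fixed spin. An odd spin involves a single $u_k$, which is nonzero for the baryon. For even spin $s=j+k$, insert (9). Apart from a common factor and nonzero constants,

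$$S_{jk}\ \to\ \cos s\vartheta+\cos(k-j)\vartheta,\qquad A_{jk}-c_{jk}S_{jk}\ \to\ r\sin(k-j)\vartheta,$$

where $c_{jk}=\dot\lambda_k/(k\lambda_k)-\dot\lambda_j/(j\lambda_j)$ is independent of $r$. A relation therefore has the form

$$\sum_{|l|\le s/2}(\mu_l+\nu_l\,r)\,e^{i\pi\xi lr}=0.$$

The $s+1$ bases $e^{i\pi\xi l}$ are distinct, and the relation holds at $2s+2$ consecutive values of $r$. The confluent Vandermonde determinant is nonzero, so all $\mu_l,\nu_l$ vanish. The frequency $k-j$ then isolates each pair $j\le k$, and the relation is trivial.

It follows that the density-weighted sums of $(u,S,A)$ over particles form a convex cone with nonempty interior. By (6) and (12), the leading low-density value of each product component is a polynomial in these sums. Components whose polynomials are linearly independent are independent in $\bar{\mathcal F}_n$. Otherwise some combination would have zero mean in every gas, and its terms with the fewest factors would give a nonzero polynomial vanishing on an open set.

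It remains to count the polynomials. Let $U$ have a basis labeled by the odd indices, and regard $u,S,A$ as tensors on $U$. Fix integers $0\le a\le b$ and write $b-a=2e+\epsilon$, with $\epsilon=0$ or $1$. After rescaling the $dt_k$, the components of the $b$-forms

$$\omega_0^{\,\epsilon}\wedge\chi^{e}\wedge\omega_{j_1}\wedge\dots\wedge\omega_{j_a}\qquad(j_i\text{ odd})$$

define a $GL(U)$-equivariant map from $\bigwedge^aU\otimes\bigwedge^bU$ to polynomials of degrees $(\epsilon,a,e)$ in $(u,S,A)$.

This map does not annihilate the highest weight vector. Take $S$ to be the unit matrix on the first $a$ basis vectors, $A$ symplectic on the next $2e$, and, if $\epsilon=1$, $u$ dual to the following one. The corresponding component is nonzero. The image therefore contains the irreducible representation with two columns of lengths $b$ and $a$.

By the dual Jacobi–Trudi formula, its character graded by spin is $E_bE_a-E_{b+1}E_{a-1}$. Here $E_{-1}=0$, and $E_i=t^{i^2}/[i]$ is the character of $\bigwedge^iU$ through order $t^n$. Different pairs $(a,b)$ give different degrees, so their contributions add. The sum telescopes:

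$$\sum_{0\le a\le b}(E_bE_a-E_{b+1}E_{a-1})=\sum_{i\ge0}(E_i^2+E_iE_{i+1})=\frac{1+t}{[\infty]} .$$

The last step uses the Durfee square and rectangle identities. This equals (15), so the components span $\bar{\mathcal F}_n$ at generic large $N$. Their coefficients are rational in $N$, so they also span over the field of rational functions of $N$. This proves the claim.

We can now decompose the spin-$n$ field in (7) into fields $\partial_kO$, components of products, and single components $\Omega_{jk}$, $\chi_{jk}$ with $j+k=n$. This is a finite linear system whose entries are given by Wick's theorem. Only the single components contribute to $\ell$, and (11) evaluates them.

For even $n$ this gives (4). For odd $n$ the only single component is $\Omega_{0n}$. Its factor $\lambda_0=\sqrt N$ cancels the half-integer power of $N$ in (7), giving (3). Continuity extends both formulas to exceptional $N$. In particular, $R_n$ has no pole at $N\ge1$, since $M_n$ is finite and $\lambda_n>0$. Equation (4) also holds for each meson, with the eigenvalues (9).

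These moments fix the full $x$-dependence. The momentum sum rule makes $x^2V\,dx$ a finite signed measure. Bernstein approximation in $x^2$ then gives, for any continuous $F$,

$$\int_0^1F(x)\,x^2V(x)\,dx=\lim_{L\to\infty}\sum_{i+l\le L}\frac{(-1)^l\,L!}{i!\,l!\,(L-i-l)!}\,F\big(\sqrt{i/L}\,\big)\,M_{2i+2l+3}.$$

The even moments determine $q+\bar q$ in the same way. We have not summed these expressions into a closed function of $x$.

There are three independent checks of (5). At $N=1$ we have $G(s)=2^{-s}$ and $M_3=M_4=M_5=1$, as required for a free quark.

At large $N$, (5) gives

$$M_3\sim\frac{\pi^2}{6N},\qquad M_4\sim\frac{3\pi^2}{8N^2},\qquad M_5\sim\frac{17\pi^4}{160N^3}.$$

The same values follow by inserting the classical kink [15], $J=2\sqrt N\operatorname{sech}\sigma$, into (8) and dividing by $p^{n-1}$, with $p=2N/\pi$.

At $N=2$, the Pauli–Gürsey symmetry puts the baryon and the lightest meson in one triplet, so they must have the same $q+\bar q$. Gauss's values of the digamma function give

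$$\frac{\dot\lambda_3}{\lambda_3}=\frac56-\frac{2\pi}{3\sqrt3},\qquad M_4^{\rm baryon}=\frac{2\pi}{5\sqrt3}\,\lambda_3 .$$

For the meson, (9) multiplies $\lambda_3$ by $1-3/(4\cos^2\vartheta)$. At $N=2$ this factor is $-2$ and its derivative is $-2\pi/\sqrt3$. Thus

$$M_4^{\rm meson}=-2M_4^{\rm baryon}+\frac35\cdot\frac{2\pi}{\sqrt3}\,\lambda_3=M_4^{\rm baryon}.$$

This symmetry was not used anywhere in the derivation.

We can also show that antiquarks survive in the chiral limit for every integer $N\ge2$. Suppose $\bar q=0$. The baryon would then be an $N$-quark singlet with zero Coulomb energy. That energy is a positive integral of squared differences of the wavefunction under momentum exchange between pairs, so the wavefunction would be constant. This is the state behind (1), created by the vertex operator $\psi_1^\dagger\cdots\psi_N^\dagger$.

Between this operator and its conjugate, placed at $0$ and $1$, normal-ordered fields are evaluated by substituting $J(z)=\sqrt N/[z(1-z)]$. Their integrals are residues at $z=0$, and

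$$\operatorname{Res}J^5=70N^{5/2},\qquad\operatorname{Res}JJ'^2=-10N^{3/2}.$$

Other positions rescale both residues by the same factor. The state would therefore obey $\ell(J^5)=-7N\,\ell(JJ'^2)$. This contradicts (13) and (14), because

$$3\kappa+10-7N=\frac{(N-1)(5N-3)}N\ne0 .$$

Finally we return to $xF_3$. The input used in [1] has the shape (1) with $N=N_c/f$. Nonsinglet DGLAP evolution multiplies each moment by a factor independent of the input. Replacing (1) by the exact distribution, with the same normalization, therefore multiplies each odd moment of the predicted $F_3$ by the same ratio at every $Q^2$. Table 1 lists these ratios. For the choice $f=\frac12$ of [1], the third and fifth moments fall by 12% and 36%. The passage to four dimensions and the identification $N=N_c/f$ remain model assumptions, and we have not refitted the neutrino data. Within two-dimensional QCD, (3)–(5) contain no free parameter and can be tested by extending calculations such as [4] to small quark mass.

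| $N$ | $n=3$ | $n=4$ | $n=5$ |
|---|---|---|---|
| 2 | 0.962 | 0.931 | 0.902 |
| 3 | 0.929 | 0.861 | 0.797 |
| 6 | 0.883 | 0.757 | 0.640 |
| $\infty$ | $\pi^2/12$ | $\pi^2/16$ | $17\pi^4/3840$ |

Table 1: The exact moments (5) divided by the moments $(n-1)!\,N!/(N+n-2)!$ of (1). For $N=3$, the exact values are $M_3=0.4644$, $M_4=0.2582$ and $M_5=0.1594$, against $0.5$, $0.3$ and $0.2$ from (1).

---

[1] G. S. Krishnaswami and S. G. Rajeev, hep-ph/9908279.

[2] K. Hornbostel, S. J. Brodsky and H.-C. Pauli, Phys. Rev. D **41**, 3814 (1990).

[3] I. Zahed and H. Zhang, arXiv:2607.23435; S. Kaur *et al.*, arXiv:2605.07095.

[4] S. Grieninger, F. Hechenberger, T. Rainaldi, F. Ringer and I. Zahed, arXiv:2612.13334.

[5] P. J. Steinhardt, Nucl. Phys. B **176**, 100 (1980); D. Kutasov and A. Schwimmer, Nucl. Phys. B **442**, 447 (1995); N. Anand, A. L. Fitzpatrick, E. Katz and Y. Xin, arXiv:2111.00021.

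[6] V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, hep-th/9412229; S. L. Lukyanov and A. B. Zamolodchikov, arXiv:1003.5333.

[7] Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995).

[8] A. B. Zamolodchikov, hep-th/0401146; F. A. Smirnov and A. B. Zamolodchikov, arXiv:1608.05499.

[9] M. Borsi, B. Pozsgay and L. Pristyák, arXiv:1908.07320; K. Fukai, arXiv:2611.20181.

[10] O. Babelon, D. Bernard and F. A. Smirnov, Commun. Math. Phys. **186**, 601 (1997); A. Nakayashiki and F. A. Smirnov, Commun. Math. Phys. **217**, 623 (2001).

[11] M. Jimbo, T. Miwa and F. Smirnov, arXiv:1007.0556 and arXiv:1105.6209.

[12] A. B. Zamolodchikov and Al. B. Zamolodchikov, Ann. Phys. **120**, 253 (1979).

[13] R. Sasaki and I. Yamanaka, Adv. Stud. Pure Math. **16**, 271 (1988); B. Feigin and E. Frenkel, hep-th/9310022.

[14] A. LeClair and G. Mussardo, Nucl. Phys. B **552**, 624 (1999); B. Pozsgay, arXiv:1009.4662.

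[15] L. L. Salcedo, S. Levit and J. W. Negele, Nucl. Phys. B **361**, 585 (1991).
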